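\documentclass[a4paper,11pt,leqno]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\step}[1]{\medskip\noindent\emph{\underline{#1}}:}

\begin{document}
\title{A short proof of uniqueness for Liouville's equation\\ of Hamiltonian PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ammari and Liard proved that the probability measure solutions of the Liouville equation of a well posed Hamiltonian PDE are transported by its flow. We give a short, self-contained proof of their two theorems under the original assumptions. It uses no superposition principle, in any dimension, and no measure on a space of curves. The equation is simply tested against one explicit sequence of cylindrical functions, obtained by minimizing a cost over Euler polygons.
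\end{abstract}
{\footnotesize {\it Keywords}: Liouville's equation, method of characteristics, Euler polygons, value function.}

\section{Introduction}
When the initial datum of a differential equation $\dot\gamma=v(t,\gamma)$ is random, the law $\mu_t$ of $\gamma(t)$ obeys Liouville's equation
\begin{equation}\label{liouville}
\partial_t\mu_t+\nabla^T(v\,\mu_t)=0\,.
\end{equation}
The method of characteristics asserts the converse: every solution of \eqref{liouville} satisfies $\mu_t=\Phi(t,s)_\sharp\mu_s$, where $\Phi$ is the flow. For a smooth bounded field on $\R^d$ with bounded derivatives, one line suffices. Given a test function $f$, the function $\varphi(\tau,x)=f(\Phi(t,\tau)x)$ solves $\partial_\tau\varphi+v\cdot\nabla\varphi=0$, so $\int\varphi(\tau,\cdot)\,d\mu_\tau$ is constant. For a Hamiltonian PDE this argument breaks down. The field maps an energy space $\Z_1$ into its dual, the flow is merely continuous, and a test function may depend on finitely many coordinates only.

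The established remedy is the superposition principle, which represents $(\mu_t)$ by a probability measure on integral curves; see \cite[Chapter 8]{AGS} and \cite{Man} for the finite dimensional case. Ammari and Nier \cite[Appendix C]{AN} carried it over to Hamiltonian PDEs in their study of mean-field limits, and Ammari and Liard \cite{AL} obtained the two uniqueness theorems considered here. The proof in \cite{AL} projects the equation onto $\R^d$ by disintegration and invokes the finite dimensional principle. It then proves tightness of the resulting path measures, and identifies their limit by approximating $v$ with cylindrical fields. The finite dimensional principle itself requires a regularization, a tightness argument and an identification of the limit. The versions in $\R^\infty$ \cite{AT} and in dual Banach spaces \cite{AFS} also start from the finite dimensional principle, while the approach of \cite{ST} rests on the decomposition of normal currents.

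Our purpose is to show that the one-line argument can be repaired instead. It is enough to have the inequality
$$
\partial_\tau\varphi+\langle v,\nabla\varphi\rangle\geq-\varepsilon g\,,
$$
with $g$ a fixed integrable function. We obtain smooth cylindrical solutions of this inequality by minimizing $f(\text{endpoint})+\varepsilon\int g$ over Euler polygons and taking a convolution. The function $g$ comes from Lusin's theorem, and it is chosen so that polygons of bounded cost can only accumulate at true solutions. The only compactness argument is thus applied to a single sequence of polygonal curves. Apart from the theorems of Lusin and Helly, we use nothing beyond basic integration theory and Gronwall's lemma. We do not construct the path measure of \cite[Proposition 4.1]{AL}, since the uniqueness theorems turn out not to need it.

Several ideas are borrowed. Testing a transport equation against a regularized value function belongs to the duality theory of optimal control, see Vinter \cite{Vin}. The closest earlier work known to us is Bernard's \cite{Ber}, where this device is combined with convex duality and Young measures to prove the superposition principle in finite dimension. Enlarging the dynamics so that an inequality survives convolution is a familiar technique for Lyapunov functions \cite{CLS} and for Bellman equations \cite{Kry}. Integrands with compact sublevels are a standard source of compactness for evolution problems \cite{RS}. Cylindrical subsolutions of Hamilton--Jacobi equations in Banach spaces appear in \cite{PRS}, where the superposition principle is an input. What we add is the construction in Section \ref{se.proof}, in which one family of polygons takes care of both the infinite dimension and the roughness of the field, and yields uniqueness directly.

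\emph{Outline}: Section \ref{se.re} recalls the setting and the two theorems of \cite{AL}, and Section \ref{se.ex} illustrates them. The whole proof is in Section \ref{se.proof}. An appendix states the few facts from measure theory that it uses.

\section{Main Results}\label{se.re}
Let $\Z_1\subset\Z_0\subset\Z_1'$ be a rigged Hilbert space. Thus $\Z_1$ and $\Z_0$ are separable complex Hilbert spaces, the first embedding is continuous and dense, and the duality between $\Z_1$ and $\Z_1'$ extends the inner product of $\Z_0$. We write $H$ for $\Z_1'$ regarded as a real Hilbert space, with inner product $\langle\cdot,\cdot\rangle=\mathrm{Re}\langle\cdot,\cdot\rangle_{\Z_1'}$ and norm $|\cdot|$. Borel subsets of $\Z_1$ and of $\Z_0$ are Borel in $H$ (Appendix \ref{app.borel}). Hence the set $\mathfrak P(\Z_1)$ of Borel probability measures on $\Z_1$ is contained in $\mathfrak P(H)$.

\bigskip
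\emph{The initial value problem}: For a continuous field $v:\R\times\Z_1\to\Z_1'$, consider
\begin{equation}\label{cauchy}
\dot\gamma(t)=v(t,\gamma(t))\,,\qquad \gamma(s)=x\in\Z_1\,.
\end{equation}
A \emph{weak solution} on an interval $J\ni s$ is a curve in $L^\infty(J,\Z_1)\cap W^{1,\infty}(J,\Z_1')$ which takes the value $x$ at $s$ and satisfies the equation almost everywhere. A \emph{strong solution} is a curve in $C(J,\Z_1)\cap C^1(J,\Z_1')$ which satisfies \eqref{cauchy} everywhere.

\begin{dfn}\label{LWP}
The problem \eqref{cauchy} is locally well posed (LWP) in $\Z_1$ if the following holds for all $s\in\R$ and $x\in\Z_1$.
\begin{itemize}
\item[(i)] There is at most one weak solution on each open interval containing $s$.
\item[(ii)] There is a strong solution on some open interval containing $s$. The maximal one is denoted by $t\mapsto\Phi(t,s)x$, and its domain by $(T_{min}(x,s),T_{max}(x,s))$.
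\item[(iii)] $\|\Phi(t,s)x\|_{\Z_1}\to\infty$ as $t$ tends to a finite endpoint of this domain.
\item[(iv)] If $x_n\to x$ in $\Z_1$ and $J$ is a compact subinterval of this domain, then $\Phi(\cdot,s)x_n$ is defined on $J$ for large $n$ and converges to $\Phi(\cdot,s)x$ in $C(J,\Z_1)$.
\end{itemize}
\end{dfn}

\emph{The Liouville equation}: Fix a Hilbert basis $(e_j)_{j\geq1}$ of $H$ and set $\|x\|_w^2=\sum_j j^{-2}\langle x,e_j\rangle^2$. Let $I$ be a bounded open interval. A curve $(\mu_t)_{t\in I}$ in $\mathfrak P(H)$ is \emph{weakly narrowly continuous} if $t\mapsto\int F\,d\mu_t$ is continuous for each bounded $\|\cdot\|_w$-continuous function $F$. It solves Liouville's equation if
\begin{equation}\label{weak}
\int_I\int\big(\partial_t\varphi(t,x)+\langle v(t,x),\nabla\varphi(t,x)\rangle\big)\,d\mu_t(x)\,dt=0
\end{equation}
for all $\varphi(t,x)=\psi(t,\langle x,e_1'\rangle,\dots,\langle x,e_n'\rangle)$, where $n\geq1$, $\psi\in C_0^\infty(I\times\R^n)$ and $e_1',\dots,e_n'$ are orthonormal in $H$. We shall only need the case $e_j'=e_j$.

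The next two statements are Theorems 2.3 and 2.4 of \cite{AL}.

\begin{thm}\label{thA}
Let $v:\R\times\Z_1\to\Z_1'$ be continuous and bounded on bounded sets. Let $(\mu_t)_{t\in I}\subset\mathfrak P(\Z_1)$ be a weakly narrowly continuous solution of \eqref{weak} with
\begin{equation}\label{A}\tag{A}
\int_I\int_{\Z_1}\|v(t,x)\|_{\Z_1'}\,d\mu_t(x)\,dt<\infty\,.
\end{equation}
Suppose that:
\begin{itemize}
\item[(i)] some ball $B$ of $\Z_1$ satisfies $\mu_t(B)=1$ for all $t\in I$;
\item[(ii)] the problem \eqref{cauchy} is (LWP) in $\Z_1$.
\end{itemize}
Then, for each $s\in I$, we have $\bar I\subset(T_{min}(x,s),T_{max}(x,s))$ for $\mu_s$-a.e.\ $x$, and $\mu_t=\Phi(t,s)_\sharp\mu_s$ for all $t\in I$. If the curve is defined on $\R$ and the assumptions hold on every bounded open interval, this identity holds for all $s,t\in\R$.
\end{thm}

\begin{thm}\label{thB}
Let $v:\R\times\Z_1\to\Z_0$ be continuous. Assume that for each $M>0$ and each bounded interval $J$ there is a constant $C(M,J)$ such that
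\begin{equation}\label{lip}
\|v(t,x)-v(t,y)\|_{\Z_0}\leq C(M,J)\,\big(\|x\|_{\Z_1}^2+\|y\|_{\Z_1}^2\big)\,\|x-y\|_{\Z_0}
\end{equation}
whenever $t\in J$ and $x,y\in\Z_1$ have $\Z_0$-norm at most $M$. Let $(\mu_t)_{t\in I}\subset\mathfrak P(\Z_1)$ be a weakly narrowly continuous solution of \eqref{weak} and let $s\in I$. Suppose that:
\begin{itemize}
\item[(i)] $\int_I\int\|x\|_{\Z_1}^2\,d\mu_t(x)\,dt<\infty$;
\item[(ii)] some open ball $B$ of $\Z_0$ satisfies $\mu_t(B)=1$ for all $t\in I$;
\item[(iii)] for each $x\in\Z_1\cap B$, the problem \eqref{cauchy} has a strong solution $\Phi(\cdot,s)x$ on $\bar I$, which depends continuously on $x$ as in Definition \ref{LWP}-(iv).
\end{itemize}
Then $\mu_t=\Phi(t,s)_\sharp\mu_s$ for all $t\in I$. If the curve is defined on $\R$ and the assumptions hold for every bounded open interval $I$ and every $s\in I$, this identity holds for all $s,t\in\R$.
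\end{thm}

\begin{remark}\label{rem}
As observed in \cite{AL}, one may take $B=\Z_0$ in Theorem \ref{thB} provided that
\begin{equation}\label{A'}\tag{A$'$}
\int_I\int_{\Z_1}\|v(t,x)\|_{\Z_0}\,d\mu_t(x)\,dt<\infty\,.
\end{equation}
Our proof covers this case as well.
\end{remark}

\section{Application to Hamiltonian PDEs}\label{se.ex}
For a Hamiltonian PDE, $\Z_1$ is the energy space. Theorem \ref{thA} is applied to the equation of motion itself, and Theorem \ref{thB} to its interaction representation. We recall one example of each kind from \cite{AL}, with $\Z_0=L^2(\R^d)$ and $\Z_1=H^1(\R^d)$. They play no role in the proof.

\begin{example}[Subcritical Schr\"odinger equation]
Let $v(z)=i\Delta z-i\lambda|z|^\alpha z$, with $\lambda\in\R$, $\alpha>0$ and $(d-2)\alpha<4$. This field is continuous from $H^1$ to $H^{-1}$ and bounded on bounded sets, and \eqref{cauchy} is (LWP) by \cite[Theorem 4.4.1]{Caz}. So Theorem \ref{thA} determines every solution of \eqref{weak} carried by a ball of $H^1$.
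\end{example}

\begin{example}[Cubic Schr\"odinger equation on the line]
Let $d=1$ and $v(t,z)=-ie^{-it\Delta}\big(|e^{it\Delta}z|^2e^{it\Delta}z\big)$. The embedding $H^1(\R)\subset L^\infty(\R)$ gives \eqref{lip}, and the equation is globally well posed in $H^1(\R)$. So Theorem \ref{thB} determines every solution of \eqref{weak} with bounded mass and time-integrable mean kinetic energy.
\end{example}

\section{Proof of the main results}\label{se.proof}
Both theorems follow from one proposition, which involves only the space $H$. We denote by $m=\mu_\tau(dx)\,d\tau$ the measure on $I\times H$ associated with the curve (Appendix \ref{app.borel}).

\begin{prop}\label{key}
Let $v:I\times H\to H$ and $W:I\times H\to[1,\infty]$ be Borel maps, and let $(\mu_\tau)_{\tau\in I}\subset\mathfrak P(H)$ be a weakly narrowly continuous solution of \eqref{weak}. Assume that
$$
1+|v|\leq W\qquad\text{and}\qquad\int W\,dm<\infty\,.
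$$
Fix $s<t$ in $I$. Call a continuous curve $\gamma:[s,t]\to H$ a \emph{characteristic from $x$} if
$$
\int_s^tW(\tau,\gamma(\tau))\,d\tau<\infty\qquad\text{and}\qquad
\gamma(r)=x+\int_s^rv(\tau,\gamma(\tau))\,d\tau\quad\text{for all }r\in[s,t]\,.
$$
\begin{itemize}
\item[(a)] For $\mu_s$-a.e.\ $x$ there is a characteristic from $x$.
\item[(b)] Let $\Psi:H\to H$ be Borel. If, for $\mu_s$-a.e.\ $x$, every characteristic $\gamma$ from $x$ satisfies $\gamma(t)=\Psi(x)$, then $\mu_t=\Psi_\sharp\mu_s$.
\end{itemize}
\end{prop}

\begin{proof}
We work in the Hilbert space $\R\times H$ and put $V=(1,v)$. Let $P_n$ be the orthogonal projection of $H$ onto the span of $e_1,\dots,e_n$, and let $Q_n(\tau,x)=(\tau,P_nx)$.

\step{The cost}
Apply Lusin's theorem to the finite measure $Wm$ on $X=[s,t]\times H$. It gives compact sets $C_1\subset C_2\subset\dots\subset X$ such that the restrictions of $v$ and $W$ to $C_k$ are finite and continuous, and $\int_{X\setminus C_k}W\,dm\leq2^{-k}$. The set $D=\bigcup_kC_k$ has full $m$-measure in $X$. For $\zeta\in D$ define
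$$
g(\zeta)=W(\zeta)\cdot\min\{k:\zeta\in C_k\}\,.
$$
Then $g\geq W$, and
\begin{equation}\label{g}
G:=\int_Dg\,dm\leq\int_XW\,dm+\sum_{k\geq1}2^{-k}<\infty\,,\qquad
g\geq k\,(1+|v|)\ \text{ on }D\setminus C_k\,.
\end{equation}

An \emph{$n$-polygon} is a continuous curve $\gamma:[a,b]\to H$, together with a subdivision $a=\tau_0<\dots<\tau_N=b$ and \emph{marks} $\zeta^1,\dots,\zeta^N\in D$, such that $\gamma$ is affine with slope $v(\zeta^i)$ on $[\tau_{i-1},\tau_i]$ and
\begin{equation}\label{near}
\big|Q_n\big((\tau,\gamma(\tau))-\zeta^i\big)\big|<\frac1n\qquad\text{for all }\tau\in[\tau_{i-1},\tau_i]\,.
\end{equation}
It \emph{starts} at the point $(a,\gamma(a))\in\R\times H$, and its \emph{cost} is $A(\gamma)=\sum_i(\tau_i-\tau_{i-1})\,g(\zeta^i)$. The trivial polygon, with $a=b$ and $N=0$, is allowed.

\step{Limits of polygons}
We claim the following.
\begin{quote}
\emph{For infinitely many $n$, let $\gamma_n:[a_n,b_n]\to H$ be an $n$-polygon. Suppose that $a_n\to s$, $b_n\to t$, $\gamma_n(a_n)\to x$ and $A(\gamma_n)\leq c$ for some $c>0$. Then a subsequence of $\gamma_n(b_n)$ converges to $\gamma(t)$, where $\gamma$ is a characteristic from $x$.}
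\end{quote}
Let $\zeta_n(\tau)$ be the mark of $\gamma_n$ at time $\tau$, so that $\int_{a_n}^{b_n}g(\zeta_n)\,d\tau\leq c$. Extend $\gamma_n$ to $\R$ by its values at the endpoints. Its derivative $p_n$ equals $v(\zeta_n)$ on $[a_n,b_n]$ and $0$ elsewhere, so $\|p_n\|_{L^1}\leq c$. The curves $\gamma_n$ are therefore uniformly bounded, with variation at most $c$. By Helly's theorem we may assume that $\gamma_n(\tau)$ converges weakly to some $\gamma(\tau)$ for every $\tau$. The map $\gamma$ is Borel, because its coordinates are.

Set $\zeta(\tau)=(\tau,\gamma(\tau))$ and let $\tau\in(s,t)$. By \eqref{near}, each coordinate of $\zeta_n(\tau)$ converges to the corresponding coordinate of $\zeta(\tau)$. A subsequence of $\zeta_n(\tau)$ that stays in one compact set $C_k$ must then converge in norm to $\zeta(\tau)$, which lies in $C_k$. Hence
\begin{equation}\label{sub}
v(\zeta_n(\tau))\to v(\zeta(\tau))\ \text{ and }\ W(\zeta_n(\tau))\to W(\zeta(\tau))\ \text{ along any subsequence staying in }C_k\,.
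\end{equation}
Since $\{g<k\}\subset C_k$ and $W\leq g$, it follows that $W(\zeta(\tau))\leq\liminf_ng(\zeta_n(\tau))$. Fatou's lemma gives $\int_s^tW(\zeta)\,d\tau\leq c$. In particular $p=1_{(s,t)}\,v(\zeta)$ belongs to $L^1(\R,H)$.

Fix $k$ and let $S_n=\{\tau\in[a_n,b_n]:\zeta_n(\tau)\in C_k\}$. By \eqref{sub}, $1_{S_n}|p_n-p|\to0$ at every $\tau\neq s,t$. As $v$ is bounded on $C_k$, dominated convergence gives $\int_{S_n}|p_n-p|\to0$. On the other hand, \eqref{g} gives
$$
\int_{[a_n,b_n]\setminus S_n}(1+|p_n|)\,d\tau\leq\frac ck\,.
$$
So $\int_{\R\setminus S_n}|p_n|\leq c/k$, and $(s,t)\setminus S_n$ has Lebesgue measure at most $2c/k$ for large $n$. Therefore
$$
\limsup_n\|p_n-p\|_{L^1}\leq\frac ck+\sup_{\mathrm{Leb}(S)\leq2c/k}\int_S|p|\,d\tau\,,
$$
and the right hand side tends to $0$ as $k\to\infty$. Thus $p_n\to p$ in $L^1$, and $\gamma_n(r)=\gamma_n(a_n)+\int_{-\infty}^rp_n$ converges to $x+\int_{-\infty}^rp$ uniformly on $\R$. This shows that $\gamma|_{[s,t]}$ is a characteristic from $x$ and that $\gamma_n(b_n)\to\gamma(t)$. The claim is proved.

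\step{The test functions}
Fix $\varepsilon>0$ and an $L$-Lipschitz function $f:H\to[0,1]$ with $f=f\circ P_d$ for some $d$. For $n\geq d$ and $\xi\in\R\times H$, define
$$
u_n(\xi)=\min\Big(1,\ \inf\big\{f(\gamma(b))+\varepsilon A(\gamma)\big\}\Big)\,,
$$
where the infimum runs over all $n$-polygons $\gamma:[a,b]\to H$ that start at $\xi$ and have $b>t$ (with $\inf\emptyset=\infty$).

Translate the graph of such a polygon by a vector $\eta\in\R\times H$, keeping its marks. If $|Q_n\eta|$ is small enough, the strict inequalities \eqref{near} and $b>t$ persist. The cost is unchanged, and the value of $f$ at the endpoint changes by at most $L|Q_n\eta|$. Hence $u_n=u_n\circ Q_n$, and $u_n$ is upper semicontinuous, so Borel. Moreover,
\begin{align}
u_n(\tau,x)&\leq f(x)&&\text{if }\tau>t\,,\label{u1}\\
u_n(\xi)&\leq u_n(\xi+hV(\zeta))+\varepsilon h\,g(\zeta)&&\text{if }\zeta\in D,\ h>0,\ |\xi-\zeta|+h|V(\zeta)|<\tfrac1n\,.\label{u2}
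\end{align}
For \eqref{u1}, use the trivial polygon. For \eqref{u2}, put the segment from $\xi$ to $\xi+hV(\zeta)$, with mark $\zeta$, in front of any polygon starting at $\xi+hV(\zeta)$; the inequality is obvious if $u_n(\xi+hV(\zeta))=1$.

Let $\rho_n$ be a smooth probability density on the finite dimensional space $\R\times P_nH$, with compact support in the open half ball $\{\eta=(\sigma,y):\sigma>0,\ |\eta|<1/n\}$. Put
$$
\varphi_n(\xi)=\int u_n(\xi+\eta)\,\rho_n(\eta)\,d\eta\,.
$$
Then $\varphi_n=\varphi_n\circ Q_n$ is smooth, has bounded derivatives and takes values in $[0,1]$. By \eqref{u1}, $\varphi_n(t,\cdot)\leq f+L/n$. Given $\zeta\in D$ and $h>0$ small enough, \eqref{u2} applies to $\xi=\zeta+\eta$ for all $\eta\in\operatorname{supp}\rho_n$. Averaging in $\eta$ gives $\varphi_n(\zeta)\leq\varphi_n(\zeta+hV(\zeta))+\varepsilon h\,g(\zeta)$. Dividing by $h$ and letting $h\to0$, we get
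\begin{equation}\label{HJ}
\partial_\tau\varphi_n+\langle v,\nabla\varphi_n\rangle\geq-\varepsilon g\qquad\text{on }D\,.
\end{equation}

Now insert $\chi(\tau)\,\theta(P_nx/R)\,\varphi_n(\tau,x)$ in \eqref{weak}, where $\chi\in C_0^\infty(I)$ and $\theta\in C_0^\infty(P_nH)$ equals $1$ near $0$. Let $R\to\infty$, using $\int|v|\,dm<\infty$. We find that $\tau\mapsto\int\varphi_n(\tau,\cdot)\,d\mu_\tau$ has the integrable distributional derivative $\int(\partial_\tau\varphi_n+\langle v,\nabla\varphi_n\rangle)\,d\mu_\tau$. This function of $\tau$ is continuous, by weak narrow continuity and the boundedness of $\partial_\tau\varphi_n$. Integrating its derivative over $[s,t]$ and using \eqref{HJ}, we obtain
$$
\int\varphi_n(s,\cdot)\,d\mu_s\leq\int\varphi_n(t,\cdot)\,d\mu_t+\varepsilon G\leq\int f\,d\mu_t+\frac Ln+\varepsilon G\,.
$$
By Fatou's lemma, the Borel function $U=\liminf_n\varphi_n(s,\cdot):H\to[0,1]$ satisfies
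\begin{equation}\label{U}
\int U\,d\mu_s\leq\int f\,d\mu_t+\varepsilon G\,.
\end{equation}

\step{Conclusion}
Suppose that $U(x)<1$, and pass to a subsequence along which $\varphi_n(s,x)<1$ and $\varphi_n(s,x)\to U(x)$. Since $\varphi_n(s,x)$ is an average, there is $\eta_n$ with $|\eta_n|<1/n$ and $u_n((s,x)+\eta_n)\leq\varphi_n(s,x)<1$. So there is an $n$-polygon $\gamma_n:[a_n,b_n]\to H$, starting at $(s,x)+\eta_n$, with $b_n>t$ and
$$
f(\gamma_n(b_n))+\varepsilon A(\gamma_n)\leq\varphi_n(s,x)+\frac1n\leq2\,.
$$
For large $n$ we have $a_n<t$, so $\gamma_n$ is not trivial. Its last mark lies in $[s,t]\times H$, whence $b_n<t+1/n$ by \eqref{near}. The claim applies with $c=2/\varepsilon$, and we conclude:
\begin{equation}\label{end}
\text{if $U(x)<1$, there is a characteristic $\gamma$ from $x$ with $f(\gamma(t))\leq U(x)$.}
\end{equation}

To prove (a), take $f=0$. By \eqref{end}, the points with no characteristic belong to $\{U=1\}$, whose $\mu_s$-measure is at most $\varepsilon G$ by \eqref{U}. As $\varepsilon$ is arbitrary, they form a $\mu_s$-negligible set.

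To prove (b), note that $f\circ\Psi\leq U$ holds $\mu_s$-a.e.: by \eqref{end} where $U<1$, and trivially where $U=1$. Letting $\varepsilon\to0$ in \eqref{U} gives $\int f\circ\Psi\,d\mu_s\leq\int f\,d\mu_t$. The same inequality for $1-f$ turns this into an equality. So $\Psi_\sharp\mu_s$ and $\mu_t$ have the same image under every $P_d$, and they coincide.
\end{proof}

In the two proofs below, $v$ is extended by zero to a Borel field on $I\times H$. It suffices to treat times $t>s$, because the assumptions are preserved when $\mu_\tau$ and $v(\tau,x)$ are replaced by $\mu_{-\tau}$ and $-v(-\tau,x)$. The statements on $\R$ follow by choosing an interval $I$ that contains $s$ and $t$.

\bigskip\noindent
{\bf Proof of Theorem \ref{thA}.}
We may assume that $B$ is a closed ball of $\Z_1$; it is then closed in $H$. Let $W=1+|v|$ on $I\times B$ and $W=\infty$ elsewhere. By \eqref{A} and (i), $\int W\,dm<\infty$.

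Let $\gamma$ be a characteristic from $x$ on $[s,t]$. It lies in $B$ at almost every time, hence at every time, and so $\dot\gamma$ is bounded in $H$. Write $y=\Phi(\cdot,s)x$, and take $T_{min}(x,s)<a<s<b<\min(t,T_{max}(x,s))$. The curve equal to $y$ on $(a,s]$ and to $\gamma$ on $[s,b)$ is a weak solution on $(a,b)$, and so is $y$. By Definition \ref{LWP}-(i) they coincide. Thus $y=\gamma$ stays in $B$ on $[s,\min(t,T_{max}(x,s)))$. Definition \ref{LWP}-(iii) then forces $T_{max}(x,s)>t$, and by continuity $\gamma(t)=\Phi(t,s)x$.

By Definition \ref{LWP}-(iv), $\Phi(t,s)$ is continuous on an open subset of $\Z_1$. Its extension by zero is therefore a Borel map on $H$, and Proposition \ref{key}-(b) gives $\mu_t=\Phi(t,s)_\sharp\mu_s$.

Finally, apply Proposition \ref{key}-(a) to a sequence of times $t$ increasing to $\sup I$. For $\mu_s$-a.e.\ $x$, the solution $\Phi(\cdot,s)x$ exists and stays in $B$ on $[s,\sup I)$. By Definition \ref{LWP}-(iii) again, $T_{max}(x,s)>\sup I$. \hfill$\square$

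\bigskip\noindent
{\bf Proof of Theorem \ref{thB}.}
Choose $M$ such that $\|x\|_{\Z_0}\leq M$ on $B$. Taking $y=0$ in \eqref{lip} gives
$$
\|v(\tau,x)\|_{\Z_0}\leq\max_{r\in\bar I}\|v(r,0)\|_{\Z_0}+M\,C(M,I)\,\|x\|_{\Z_1}^2\qquad(\tau\in I,\ x\in\Z_1\cap B)\,.
$$
So (i) and (ii) imply \eqref{A'}. In the case of Remark \ref{rem}, \eqref{A'} is assumed. In both cases the function
$$
W(\tau,x)=1+|v(\tau,x)|+\|v(\tau,x)\|_{\Z_0}+\|x\|_{\Z_1}^2\,,
$$
extended by $\infty$ for $x\notin\Z_1$, is $m$-integrable.

Let $x\in\Z_1\cap B$, let $\gamma$ be a characteristic from $x$ on $[s,t]$, and write $y=\Phi(\cdot,s)x$. Both $v(\cdot,\gamma)$ and $v(\cdot,y)$ belong to $L^1([s,t],\Z_0)$. Hence both curves satisfy the integral equation in $\Z_0$, and they are continuous and bounded in that space. By \eqref{lip} there is a constant $C$ such that, for $r\in[s,t]$,
$$
\|\gamma(r)-y(r)\|_{\Z_0}\leq C\int_s^r\big(\|\gamma(\tau)\|_{\Z_1}^2+\|y(\tau)\|_{\Z_1}^2\big)\,\|\gamma(\tau)-y(\tau)\|_{\Z_0}\,d\tau\,.
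$$
The factor in parentheses is integrable, so Gronwall's lemma gives $\gamma(t)=\Phi(t,s)x$. By (iii), $\Phi(t,s)$ is continuous on $\Z_1\cap B$, a Borel set of full $\mu_s$-measure. Proposition \ref{key}-(b), applied to its extension by zero, gives $\mu_t=\Phi(t,s)_\sharp\mu_s$. \hfill$\square$

\appendix
\bigskip
\begin{center}{\bf Appendix: Tools from measure theory}\end{center}

\section{Measurability}\label{app.borel}
A closed ball of $\Z_1$ is weakly compact, so it is weakly compact and hence closed in $H$. Since $\Z_1$ is separable, such balls generate its Borel $\sigma$-algebra, and $\Z_1$ is a countable union of them. Thus every Borel subset of $\Z_1$ is Borel in $H$. The same argument applies to $\Z_0$.

The Borel $\sigma$-algebra of $H$ is generated by the coordinates $\langle\cdot,e_j\rangle$. In particular, a measure in $\mathfrak P(H)$ is determined by its images under the projections $P_n$. For a weakly narrowly continuous curve, $\tau\mapsto\int F\circ P_n\,d\mu_\tau$ is continuous whenever $F$ is bounded and continuous. By the monotone class theorem, $\tau\mapsto\mu_\tau(S)$ is then Borel for every Borel set $S\subset H$, so that $m=\mu_\tau(dx)\,d\tau$ is well defined.

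\section{The theorems of Lusin and Helly}
\emph{Lusin's theorem} (see \cite[Theorems 17.11 and 17.12]{Kec}): Let $\nu$ be a finite Borel measure on a Polish space $X$, and let $F$ be a Borel map from a Borel set $X_0$ of full measure into a separable metric space. For each $\delta>0$ there is a compact set $C\subset X_0$ such that $\nu(X\setminus C)<\delta$ and $F|_C$ is continuous. We apply this with $F=(v,W)$ and $X_0=\{W<\infty\}$. Taking finite unions makes the compact sets increase.

\medskip\noindent
\emph{Helly's theorem}: A uniformly bounded sequence of functions $\R\to\R$ with uniformly bounded total variation has a subsequence that converges at every point. For $H$-valued functions with the same bounds, apply this to each coordinate and take a diagonal subsequence. The result converges weakly in $H$ at every point.

\end{document}
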